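\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cz}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal regularity and nowhere smooth solutions]{Optimal interior regularity and nowhere smooth solutions for a class of nonlocal fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a concave, real analytic, uniformly elliptic nonlocal equation with constant data can have a solution that is $C^\infty$ on no open subset of its domain. This happens in every dimension and for every order $\sigma\in(0,2)$. The equations are $\int F(\delta u(x,y))|y|^{-n-\sigma}dy=f$. For every smooth elliptic $F$, concave or not, and for smooth data, we prove that solutions are $C^{1+2\sigma}$ in the interior, in the H\"older--Zygmund sense. This exponent is optimal unless $F$ is linear. In a ball we find the exact regularity at every point: the singularities lie on the spheres of dyadic rational radius.
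\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of nonlocal fully nonlinear equations founded by Caffarelli and Silvestre \cite{CS1} deals with the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases} Iu=f &\text{in $\Omega$,}\\ u=g &\text{in $\R\setminus\Omega$,}\end{cases}
\end{equation}
for operators that satisfy $M^-(u-w)\le Iu-Iw\le M^+(u-w)$. Here $\sigma\in(0,2)$, $0<\lambda\le\Lambda$,
$$M^+w(x)=\int\frac{\Lambda(\delta w(x,y))^+-\lambda(\delta w(x,y))^-}{|y|^{n+\sigma}}dy,\qquad M^-w=-M^+(-w),$$
and $\delta w(x,y)=w(x+y)+w(x-y)-2w(x)$.

Most of the second order theory \cite{CC} has been carried over to this setting. There are H\"older and $C^{1,\alpha}$ estimates \cite{CS1,CS2,Kri}, and for concave operators there are $C^{\sigma+\alpha}$ estimates of Evans--Krylov type \cite{CS3,Ser,JX}, where $\alpha>0$ is small. The second order theory has one more step. If the operator is smooth and concave, one differentiates the equation repeatedly and finds that solutions are $C^\infty$. How much of this step survives for nonlocal equations is an open problem; see \cite[Section 3.6]{FR} and the discussion of regularity in \cite{CDV}.

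Smoothness is known for operators built from linear operators with smooth kernels. Barrios, Figalli and Valdinoci \cite{BFV} treated the linear equations that arise from nonlocal minimal surfaces, and Yu \cite{Y1} treated smooth concave functions of a nonlocal Hessian. As the model for the remaining difficulty, Yu singled out the operator
\begin{equation}\label{op}
Iu(x)=\int_{\R}F(\delta u(x,y))\frac{dy}{|y|^{n+\sigma}},\qquad F\in C^\infty(\mathbb R),\quad F(0)=0,\quad \lambda\le F'\le\Lambda .
\end{equation}
He obtained smooth solutions for such operators in the whole space \cite{Y2}. In a bounded domain he observed that the bootstrap breaks down, because the coefficient $F'(\delta u(x,y))$ of the linearized equation sees the singularity of $u$ at $\partial\Omega$. This left open whether the solutions themselves fail to be smooth.

We prove that they do, and we find their optimal regularity. Throughout, $n\ge1$, $\sigma\in(0,2)$, $I$ is given by \eqref{op}, $f\in C^\infty(\R)$ and $g\in C^\infty_c(\R)$. We write $\Cz^\nu=B^\nu_{\infty,\infty}$ for the H\"older--Zygmund space, which is the usual $C^\nu$ when $\nu$ is not an integer.

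\begin{thm}\label{A}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Then \eqref{dir} has a unique classical solution, and
$$u\in C^{\sigma/2}(\R)\cap\Cz^{1+2\sigma}_{\rm loc}(\Omega).$$
\end{thm}

For a real number $r$, let $j(r)$ be the least integer $j\ge0$ with $2^jr\in\mathbb Z$. If there is none, let $j(r)=\infty$. Our main result is the following.

\begin{thm}\label{B}
Let $\Omega=B_1$ and suppose that $F''$ never vanishes. Let $f\le0$ in $B_1$, $g\ge0$ outside $B_1$, $g=0$ on $\partial B_1$, and suppose $u\not\equiv0$. Then $u$ belongs to the Sobolev space $H^\ell$ in some neighborhood of $x\in B_1$ if and only if
\begin{equation}\label{exp}
\ell<\frac n2+1+2\sigma+\frac{n+1+3\sigma}{2}\,j(|x|).
\end{equation}
In particular, $u$ is not $C^\infty$ on any nonempty open subset of $B_1$. Moreover, $u$ is not $\Cz^\alpha$ near the origin for any $\alpha>1+2\sigma$.
\end{thm}

\begin{rem}
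An example is $F(t)=t-\eps\log\cosh t$ with $0<\eps<1$, $f=-1$ and $g=0$. This operator is concave, real analytic, and invariant under translations and rotations. For small $\eps$ its ellipticity ratio is close to $1$. The theorem also applies to the homogeneous equation $Iu=0$, with a nonnegative bump outside the ball as datum.
\end{rem}

\begin{rem}
Condition \eqref{exp} is sufficient for all $F$, $f$ and $g$. So if $|x|$ is not a dyadic rational, then for every $k$ the solution is $C^k$ near $x$. In Theorem \ref{B} the solution is therefore infinitely differentiable at almost every point, but on no open set.
\end{rem}

The failure of smoothness is not tied to a particular $F$, or to the symmetry of the ball.

\begin{thm}\label{C}
For $t\in\mathbb R$ let $u_t$ solve \eqref{dir} with $f\equiv t$ and $g\equiv0$.
\begin{enumerate}
\item[(a)] Let $\Omega=B_1$. If $F$ is not linear, there is $t$ such that $u_t$ is not $\Cz^\alpha$ near the origin for any $\alpha>1+2\sigma$.
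\item[(b)] Let $\Omega$ be a bounded convex domain with $C^\infty$ boundary. If $F$ is real analytic and $F''(0)\ne0$, then $u_t\notin C^\infty(\Omega)$ for almost every $t$.
\end{enumerate}
\end{thm}

Thus smoothness and concavity of an operator in the class of \cite{CS1} do not give smooth solutions, and some further structure, such as that of \cite{Y1}, is needed. Our regularity theorem concerns only the operators \eqref{op}, and we do not claim uniformity as $\sigma\to2$.

The closest negative results that we know rely on a rough ingredient. Serra \cite[Section 5]{Ser} showed that $C^{\sigma+\alpha}$ estimates fail for rough kernels and merely bounded exterior data. Ros-Oton and Valdinoci \cite{RV} showed that, for linear operators with singular kernels, the boundary can limit the interior regularity even if the data are smooth. Here the kernel, the nonlinearity and the data are all smooth, and the singularities are created by nonlinear interaction. That mechanism is familiar from hyperbolic equations \cite{RR,Bo}.

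Let us describe it. The quadratic part of $I$ contains the term
$$\int u(x+y)u(x-y)|y|^{-n-\sigma}dy,$$
which away from $y=0$ behaves like a convolution evaluated at $2x$. Two singularities of $u$ with parallel normals therefore produce a weaker one at their midpoint. (For a hypersurface, the set of such midpoints is Berry's Wigner caustic \cite{Be}.) In the ball, antipodal boundary points make the center singular. The center and the boundary then make the sphere of radius $1/2$ singular. In general the sphere of radius $r$ inherits a singularity from the sphere of radius $|2r-1|$.

Our proof has three steps. We first control the solution up to the boundary. We then show that, modulo better terms, the nonlinearity is a superposition of such convolutions. Finally we compute the leading term of the Fourier transform of $u$ near each dyadic sphere. Only one interaction contributes to that term, so there is no cancellation.

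Section 2 collects linear estimates and function spaces. Section 3 contains the existence theory and the boundary estimates. We prove Theorem \ref{A} in Section 4, Theorem \ref{B} in Section 5, and Theorem \ref{C} in Section 6.

\section{Preliminaries}

We write $s=\sigma/2$, $K(y)=|y|^{-n-\sigma}$, $d(x)=\dist(x,\partial\Omega)$, $\langle\xi\rangle=1+|\xi|$ and $\hat w(\xi)=\int we^{-ix\cdot\xi}dx$. Dividing the equation by $F'(0)$, we assume $F'(0)=1$. Put $Q(t)=F(t)-t$, so that $Q(0)=Q'(0)=0$ and
$$I=L+N,\qquad Lu(x)=\int\delta u(x,y)K(y)dy,\qquad Nu(x)=\int Q(\delta u(x,y))K(y)dy.$$
The symbol of $L$ is $-c_0|\xi|^\sigma$ with $c_0>0$.

A function is \emph{classical} in an open set if it is bounded and continuous on $\R$ and, near each point of the set, is $C^{\alpha}$ for some $\alpha>\sigma$. By the comparison principle of \cite{CS1}, a classical solution of \eqref{dir} is also the only bounded continuous viscosity solution.

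We use the following linear theory of Ros-Oton and Serra. Part (a) follows from \cite[Corollaries 2.4 and 2.5]{RS1}. For (b) see \cite[Theorem 1.2 and Lemma 3.2]{RS1} and \cite[Lemma 2.9 and Proposition 3.1]{RS2}.

\begin{prop}\label{lin}
{\rm(a)} Let $w$ be bounded and $0<\gamma<\sigma$. For $|y|\le R/2$,
$$|\delta w(x,y)|\le C\frac{|y|^\gamma}{R^\gamma}\Big(\sup_{B_R(x)}\big(|w|+R^\sigma|Lw|\big)+R^\sigma\int_{|z|>R}|w(x+z)|K(z)dz\Big).$$
If $Lw$ is H\"older continuous in an open set, then $w$ is locally $C^\alpha$ there for some $\alpha>\sigma$. If $Lw$ is smooth there, so is $w$.

{\rm(b)} Let $\Omega$ be bounded and $C^{1,1}$. For $h\in L^\infty(\Omega)$, let $\G h$ solve $Lw=h$ in $\Omega$ with $w=0$ outside. For some $\alpha>0$ and every $\eps\in(0,s)$,
$$\|\G h/d^s\|_{C^\alpha(\overline\Omega)}\le C\|h\|_\infty,\qquad \|\G h\|_{C^s(\R)}\le C_\eps\|d^{s-\eps}h\|_\infty .$$
If $h\ge0$ and $h\not\equiv0$, then $-\G h\ge cd^s$ in $\Omega$ with $c>0$.
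\end{prop}

The next lemma uses the barrier of \cite{CS2}. With $A=0$ it gives comparison and uniqueness for classical solutions.

\begin{lem}\label{max}
There are $\beta\in(0,s)$ and $C$, depending only on $\Omega,\sigma,\lambda,\Lambda$, with the following property. Let $w$ be classical in an open set $O\subset\Omega$. If $M^+w\ge-A$ in $O$ with $A\ge0$, and $w\le A'$ outside $O$, then $w\le A'+CAd^\beta$ in $O$.
\end{lem}

\begin{proof}
Let $B$ be an exterior tangent ball of fixed radius and $\Phi=\dist(\cdot,B)^\beta$. For $x\in\Omega$ put $t=\dist(x,B)$. The quantity $t^{-\beta}\delta\Phi(x,ty)$ is at most $4\beta|y|^2$ for $|y|\le1/2$, and at most $2(1+|y|)^\beta-2$ for all $y$. So the integral of its positive part against $K$ tends to $0$ with $\beta$, uniformly in $x$. On the set $\{|y|\le2:x+ty\in B\}$, whose measure is bounded below, it is at most $3^\beta-2$. Hence $M^+\Phi\le-ct^{\beta-\sigma}\le-c_1<0$ in $\Omega$ if $\beta$ is small.

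For $A''>A/c_1$, the function $w-A'-A''\Phi$ has positive $M^+$ in $O$, so it has no positive maximum. Now let $B$ touch $\partial\Omega$ at the point nearest to a given $x\in O$.
\end{proof}

We shall run the same bootstrap in three scales of spaces.

\begin{defi}\label{scales}
Let $\|w\|_{A^\nu}=\|\langle\xi\rangle^\nu\hat w\|_\infty$. Fix $\ell_0$ with
$$n/2+\max\{1,\sigma\}<\ell_0<n/2+1+\sigma .$$
For $\nu>0$, $E^\nu$ denotes one of
$$\text{(i) }\ \Cz^\nu,\qquad\text{(ii) }\ H^\nu\cap L^\infty,\qquad\text{(iii) }\ A^\nu\cap H^{\ell_0}.$$
We put $\|w\|_*=\|w\|_\infty$ in cases (i) and (ii), and $\|w\|_*=\|\hat w\|_{L^1}$ in case (iii).

A function $w$ lies in a space \emph{near} a compact set $S$ if $\chi w$ does for some $\chi\in C_c^\infty$ equal to $1$ in a neighborhood of $S$. A family $(w_\kappa)_{\kappa\in\mathbb R}$ lies in a space \emph{tamely} if its norms are at most $C\langle\kappa\rangle^C$. Cut-offs are then understood to be independent of $\kappa$.
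\end{defi}

Note that $A^\nu\subset H^\ell$ for $\ell<\nu-n/2$, so in case (iii) $E^\nu=A^\nu$ for $\nu\ge n+1+\sigma$. Also $\|w\|_{A^\nu}\le C\|w\|_{H^\nu}$ for $w$ supported in a fixed ball.

\begin{lem}\label{alg}
The following hold in each of the three scales.
\begin{enumerate}
\item[(a)] $\|w\|_*\le C\|w\|_{E^\nu}$ and $\|vw\|_{E^\nu}\le C(\|v\|_{E^\nu}\|w\|_*+\|v\|_*\|w\|_{E^\nu})$.
\item[(b)] Let $w$ range over a bounded set of real functions in $E^\nu$ supported in a fixed ball. Then $e^{i\kappa w}-1\in E^\nu$ tamely, uniformly in $w$. For each smooth $\Psi$, the functions $\Psi(w)-\Psi(0)$ are bounded in $E^\nu$.
\item[(c)] Let $P$ be a Fourier multiplier whose symbol is smooth and equals $-c_0^{-1}|\xi|^{-\sigma}$ for $|\xi|\ge1$. Let $w$ be bounded and $\chi Lw\in E^\nu$, where $\chi=1$ near $S$. Then $w-P(\chi Lw)$ is smooth near $S$, and $w\in E^{\nu+\sigma}$ near $S$.
\end{enumerate}
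\end{lem}

\begin{proof}
In cases (i) and (ii), parts (a) and (b) are the standard product and composition estimates \cite[Chapters 4 and 5]{RuS}. In case (iii), (a) follows from $\langle\xi\rangle^\nu\le C(\langle\zeta\rangle^\nu+\langle\xi-\zeta\rangle^\nu)$, which proves the product estimate in $A^\nu$ and in $H^{\ell_0}$ separately.

For (b) in case (iii), let $V=e^{i\kappa w}-1$. By case (ii), $V\in H^{\ell_0}$ tamely, and this controls $\|V\|_*$ and $\|V\|_{A^1}$. For $\nu>1$ the identity
\begin{equation}\label{chain}
\nabla V=i\kappa(\nabla w+V\nabla w)
\end{equation}
gives
$$\|V\|_{A^\nu}\le C\|V\|_{A^1}+C|\kappa|\big(\|w\|_{A^\nu}(1+\|V\|_*)+\|\nabla w\|_*\|V\|_{A^{\nu-1}}\big).$$
Since $\|\nabla w\|_*\le C\|w\|_{H^{\ell_0}}$, we conclude by induction on $\lceil\nu\rceil$. For general $\Psi$, cut it off outside the range of $w$ and use Fourier inversion.

For (c), $P$ has an integrable kernel and maps $E^\nu$ to $E^{\nu+\sigma}$. Since $LP-\mathrm{Id}$ is smoothing, $L(w-P(\chi Lw))$ is smooth near $S$, and Proposition \ref{lin}(a) applies.
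\end{proof}

\section{Estimates up to the boundary}

In this section and the next, $\Omega$ is a bounded $C^{1,1}$ domain. With $\beta$ from Lemma \ref{max}, fix
$$\eps=\beta/2,\qquad\gamma=\sigma-\beta/4\in(s,\sigma),\qquad m(x,y)=\min\{1,\,|y|^s,\,d(x)^{s-\gamma}|y|^\gamma\}.$$
Splitting the integral at $|y|=d(x)$ shows that
\begin{equation}\label{m}
\int m(x,y)^2K(y)dy\le\int|y|^\eps m(x,y)K(y)dy\le Cd(x)^{\eps-s}\qquad\text{for $x\in\Omega$.}
\end{equation}
Let $X$ be the space of continuous functions on $\R$, and $Y$ the space of measurable functions on $\Omega$, with finite norms
$$\|w\|_X=\|w\|_\infty+\sup_{x\in\Omega,\,y\ne0}\frac{|\delta w(x,y)|}{m(x,y)},\qquad\|h\|_Y=\|d^{s-\eps}h\|_\infty .$$
Let $X_0$ consist of the elements of $X$ that vanish outside $\Omega$.

\begin{lem}\label{maps}
The operator $\G$ extends to a bounded map $Y\to C^s(\R)$. The maps $\G:Y\to X_0$ and $d^{-s}\G:Y\to C(\overline\Omega)$ are compact. The map $N:X\to Y$ is $C^\infty$, and $\|Nw\|_Y\le C\|w\|_X^2$ on bounded sets.
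\end{lem}

\begin{proof}
By Proposition \ref{lin}(b) with $\eps/2$ in place of $\eps$, the operators $h\mapsto\G(h1_{\{d>t\}})$ from $Y$ to $C^s(\R)$ converge in norm as $t\to0$. This defines $\G$, and exhibits $d^{-s}\G$ as a norm limit of compact operators.

Let $\|h\|_Y\le1$, $w=\G h$, $A=\|w/d^s\|_\infty$ and $\gamma<\gamma'<\sigma$. We have $|w(x+y)|\le CA\min\{1,(d(x)+|y|)^s\}$. So $|\delta w|\le CAm$ for $|y|\ge d(x)/4$. For $|y|\le d(x)/4$, Proposition \ref{lin}(a) with $R=d(x)/2$ gives
$$|\delta w(x,y)|\le Cd(x)^s\min\{A,(|y|/d(x))^{\gamma'}\}.$$
Thus $\|w\|_X\le CA^{1-\gamma/\gamma'}$, and the compactness of $\G$ follows from that of $d^{-s}\G$.

Finally, for each $k\ge0$ and for $w$ in a bounded subset of $X$,
$$|Q^{(k)}(\delta w)\,\delta w_1\cdots\delta w_k|\le C_km^2\|w_1\|_X\cdots\|w_k\|_X,$$
and $|Q(\delta w)|\le Cm^2\|w\|_X^2$. The claims on $N$ follow from \eqref{m} and Taylor's formula.
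\end{proof}

\begin{prop}\label{exist}
Problem \eqref{dir} has a unique classical solution $u=g+v$. It satisfies $v\in X_0\cap C^s(\R)$ and $v/d^s\in C(\overline\Omega)$. If $f$ and $g$ depend smoothly on finitely many parameters, with $g$ supported in a fixed ball, then so do $v\in X_0$ and $v/d^s\in C(\overline\Omega)$.
\end{prop}

\begin{proof}
We start with an observation. Let $w_1,w_2\in X\cap C^s(\R)$, and let $\Psi$ be smooth with $\Psi(0)=0$. Then $\int\Psi(\delta w_1)\delta w_2K\,dy$ is locally H\"older in $\Omega$. Indeed, $\Psi(\delta w_1)\delta w_2$ is locally $O(\min\{1,|y|^{2\gamma}\})$ with $2\gamma>\sigma$, its increments in $x$ are $O(|x-x'|^s)$, and we can interpolate between these bounds.

For $t\in[0,1]$ consider in $X_0$ the equation
\begin{equation}\label{fix}
v=t\,\G\big(f-Lg-N(g+v)\big).
\end{equation}
If $v$ solves it, then $u=g+v$ is classical by the observation, and
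$$Lu+tNu=tf+(1-t)Lg .$$
The operator $L+tN$ has the form \eqref{op} with the same $\lambda,\Lambda$. So $M^+(\pm v)\ge-C$, and $|v|\le Cd^\beta$ by Lemma \ref{max}. Next we apply that lemma to $\pm(u(\cdot+h)-u)$ in $\Omega\cap(\Omega-h)$, for $|h|\le1$, with $A=C|h|$ and $A'=C|h|^\beta$. This gives $\|u\|_{C^\beta(\R)}\le C$, with $C$ independent of $t$ and $v$.

Therefore $|Q(\delta u)|\le C|y|^{2\eps}\|u\|_Xm$. We use this for $|y|<\theta$, and the boundedness of $u$ for $|y|\ge\theta$. By \eqref{m} and \eqref{fix},
$$\|v\|_X\le C(1+\|Nu\|_Y)\le C\theta^\eps\|v\|_X+C_\theta .$$
For small $\theta$ this bounds $v$. Schaefer's fixed point theorem now gives a solution for $t=1$.

The linearization of \eqref{fix} at this solution is $\mathrm{Id}+\G\,DN(u)$, a compact perturbation of the identity. An element $w$ of its kernel is classical by the observation, and solves $\int F'(\delta u)\delta wK\,dy=0$ in $\Omega$. So $w=0$ by Lemma \ref{max}. The implicit function theorem gives smooth dependence in $X_0$, and \eqref{fix} then gives it for $v/d^s$.
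\end{proof}

We need a weighted estimate of order greater than $1+s$. For $\vartheta\in(0,1)$, let $\mathcal B_\vartheta$ be the space of functions that vanish outside $\Omega$ and have finite norm
$$\|w\|_\vartheta=\sup_{x\in\Omega}d(x)^{-s}\|w(x+d(x)\,\cdot)\|_{C^{1,\vartheta}(B_{1/2})}.$$
Treating the cases $d(x)\le2|h|$ and $d(x)>2|h|$ separately, one sees that
\begin{equation}\label{second}
|\delta w(x,h)|\le C\|w\|_\vartheta|h|^s\big(1+d(x)/|h|\big)^{s-1-\vartheta}\qquad\text{for all $x\in\R$.}
\end{equation}

\begin{prop}\label{weighted}
There is $\vartheta\in(s,1)$ such that $v\in\mathcal B_\vartheta$.
\end{prop}

\begin{proof}
We iterate on difference quotients, as in \cite[Section 5.3]{CC}. Suppose that for some $\alpha\in[s,1]$,
\begin{equation}\label{alpha}
|u(x+h)-u(x)|\le C|h|^\alpha d(x)^{s-\alpha}\qquad\text{for all $x\notin\partial\Omega$ and all $h$.}
\end{equation}
This holds for $\alpha=s$. For any $\alpha$ it needs checking only when $x\in\Omega$ and $|h|<d(x)/2$, because $u\in C^s(\R)$ and $g\in C_c^\infty$.

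Fix $h\neq0$ and let $w=|h|^{-\alpha}(u(\cdot+h)-u)$. Since $\alpha-s<1$, we have $\int_{B_R(x)}d^{s-\alpha}\le CR^{n+s-\alpha}$ for $x\in\Omega$ and $R\ge d(x)$. Summing over dyadic annuli gives
\begin{equation}\label{tail}
\int_{|y|>\theta d(x)}\big(|w(x+y)|+|w(x)|\big)K(y)dy\le C_\theta\,d(x)^{s-\alpha-\sigma}.
\end{equation}
Let $\Theta$ be the supremum of
$$d(x)^{\alpha+\gamma-s}|y|^{-\gamma}|\delta w(x,y)|$$
over $x\in\Omega$ with $d(x)\ge2|h|$ and $0<|y|\le d(x)/4$. As $u\in X$, this quantity is at most $C(d(x)/|h|)^\alpha$. So $\Theta$ is finite, and the points with $d(x)\le4|h|$ contribute at most $C$.

Where $d(x)\ge2|h|$, subtracting the equations at $x+h$ and $x$ gives
$$|Lw(x)|\le C+C\int\min\{1,|y|^s\}|\delta w(x,y)|K(y)dy\le(C\theta^{\gamma-s}\Theta+C_\theta)\,d(x)^{s-\alpha-\sigma}.$$
Here we split the integral at $|y|=\theta d(x)$, with $\theta<1/4$, and used \eqref{tail}. At points with $d(x)\ge4|h|$ we apply Proposition \ref{lin}(a) with $R=d(x)/2$. The result is $\Theta\le C\theta^{\gamma-s}\Theta+C_\theta$. Hence $\Theta\le C$, uniformly in $h$.

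Taking $y=h$, we find for $x\in\Omega$ and $|h|\le d(x)/4$ that
$$|u(x+2h)-3u(x+h)+3u(x)-u(x-h)|\le Cd(x)^s\big(|h|/d(x)\big)^{\alpha+\gamma}.$$
By the description of H\"older--Zygmund spaces through differences, the functions $d(x)^{-s}(u(x+d(x)\,\cdot)-u(x))$ are bounded in $\Cz^{\alpha+\gamma}(B_{1/2})$. This gives \eqref{alpha} with exponent $\min\{1,\alpha+s\}$. After finitely many steps we reach $\alpha=1$. One more step proves the proposition for any $\vartheta\in(s,\min\{1,\gamma\})$.
\end{proof}

\section{Bootstrap to $C^{1+2\sigma}$}

\subsection{The bootstrap step}
Choose a Schwartz function $\phi$ with
$$Q(t)=\int\phi(\kappa)e^{i\kappa t}d\kappa\qquad\text{for $|t|\le4\|u\|_\infty+1$.}$$
Put $U_\kappa=e^{i\kappa u}-1$. These functions are supported in a fixed ball $B_{R_0}\supset\overline\Omega$. Given a small $\rho>0$, let $\eta\in C^\infty_c(B_\rho)$ be radial and equal to $1$ near $0$. Let $k\in C_c^\infty$ be radial and equal to $(1-\eta)K$ in $B_{R_0}$, and define
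$$T(w_1,w_2)(x)=\int w_1(x+y)w_2(x-y)k(y)dy .$$
The change of variables $(x,y)\mapsto(x+y,x-y)$ gives
\begin{equation}\label{That}
\widehat{T(w_1,w_2)}(\xi)=(4\pi)^{-n}\int\hat k(\zeta)\,\hat w_1\Big(\frac{\xi-\zeta}2\Big)\hat w_2\Big(\frac{\xi+\zeta}2\Big)d\zeta .
\end{equation}
The form $T$ is symmetric. Since $\hat k$ decays rapidly, for $\nu,\nu'\ge0$ we have
\begin{equation}\label{Tbd}
\begin{aligned}
\|T(w_1,w_2)\|_{A^{\nu+\nu'}}&\le C\|w_1\|_{A^\nu}\|w_2\|_{A^{\nu'}},\\
\|T(w_1,w_2)\|_{H^\nu}&\le C\|w_1\|_{H^\nu}\|w_2\|_{A^0}.
\end{aligned}
\end{equation}

\begin{lem}\label{step}
Let $S\subset\Omega$ be compact, and let $u\in E^\nu$ near $S$ in one of the three scales. Then for all small $\rho$,
\begin{equation}\label{red}
Lu+\int\phi(\kappa)e^{-2i\kappa u}\,T(U_\kappa,U_\kappa)\,d\kappa\in E^\nu\quad\text{near $S$.}
\end{equation}
If also $T(U_\kappa,U_\kappa)\in E^\nu$ tamely near $S$, then $u\in E^{\nu+\sigma}$ near $S$.
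\end{lem}

\begin{proof}
Let $w=\chi u\in E^\nu$, where $\chi\in C_c^\infty(\Omega)$ is real and equals $1$ on $S+B_{2\rho}$. Write $w_y=\delta w(\cdot,y)$. For some $\alpha>\sigma$ we have $\|w_y\|_*\le C|y|^\alpha$. In cases (i) and (ii) this holds because $u$ is classical, and in case (iii) because $\ell_0>n/2+\sigma$. For $|y|\le\rho$ the functions $w_y$ are bounded in $E^\nu$, and $Q(t)/t^2$ is smooth. So Lemma \ref{alg} gives
$$\|Q(w_y)\|_{E^\nu}\le C\|w_y^2\|_{E^\nu}\le C\|w_y\|_*\le C|y|^\alpha .$$
Hence $\int Q(\delta u)\eta K\,dy$ lies in $E^\nu$ near $S$. The rest of $Nu(x)$ is
$$\int\phi(\kappa)e^{-2i\kappa u(x)}\int(1+U_\kappa(x+y))(1+U_\kappa(x-y))(1-\eta(y))K(y)\,dy\,d\kappa .$$
The inner integral is the sum of a constant, of $2U_\kappa*((1-\eta)K)$, and of $T(U_\kappa,U_\kappa)$. The second term is smooth, uniformly in $\kappa$. Since $e^{-2i\kappa u}\in E^\nu$ tamely near $S$, the equation $Lu+Nu=f$ gives \eqref{red}. The last claim follows from Lemma \ref{alg}(a) and (c).
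\end{proof}

\subsection{Proof of Theorem \ref{A}}
Write
\begin{equation}\label{V}
U_\kappa=(e^{i\kappa g}-1)+V_\kappa,\qquad V_\kappa=e^{i\kappa g}(e^{i\kappa v}-1).
\end{equation}
The first term is smooth with tame bounds. By Proposition \ref{weighted} and the chain rule, $V_\kappa\in\mathcal B_\vartheta$ tamely. Integrating the square of \eqref{second} gives
$$\|\delta U_\kappa(\cdot,h)\|_{L^2}^2\le C\langle\kappa\rangle^C|h|^{1+\sigma}\qquad\text{for $|h|\le1$.}$$
We use Plancherel's theorem and average over $|h|\le1/R$, with $R\ge1$. This yields
$$\int_{|\xi|\ge R}|\hat U_\kappa|^2\le C\langle\kappa\rangle^CR^{-1-\sigma}.$$
Now integrate the modulus of \eqref{That} over $|\xi|\ge R$ and apply Cauchy--Schwarz in $\xi$. For $|\zeta|\le R/2$ both arguments have modulus at least $R/4$. For $|\zeta|>R/2$ we use the decay of $\hat k$. We obtain
$$\int_{|\xi|\ge R}|\widehat{T(U_\kappa,U_\kappa)}|\le C\langle\kappa\rangle^CR^{-1-\sigma}.$$
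So $T(U_\kappa,U_\kappa)\in\Cz^{1+\sigma}$ tamely, for every $\rho$. By Lemma \ref{step}, if $u\in\Cz^\nu_{\rm loc}(\Omega)$ with $0<\nu\le1+\sigma$, then $u\in\Cz^{\nu+\sigma}_{\rm loc}(\Omega)$. Starting from $\nu=s$, we reach $1+2\sigma$ in finitely many steps. \qed

\section{Further regularity and singularities in the ball}

Now $\Omega=B_1$. Until Section \ref{last} we make no extra assumption on $F$, $f$ or $g$. We write $S_r=\{|x|=r\}$, with $S_0=\{0\}$, and we let $a\in C(S_1)$ be the trace of $v/d^s$. A \emph{cut-off for} $S_r$ is a real radial function in $C_c^\infty$ that equals $1$ near $S_r$. It is \emph{thin} if its support is sufficiently close to $S_r$.

\subsection{Tangential derivatives}
Let $Z_{ij}=x_i\partial_j-x_j\partial_i$, and let $Z^\alpha$ stand for any finite product of these fields. For $n=1$ there is only the empty product.

\begin{lem}\label{rot}
There is $\vartheta\in(s,1)$ such that every $Z^\alpha v$ lies in $\mathcal B_\vartheta$. Consequently $Z^\alpha V_\kappa\in\mathcal B_\vartheta$ and $Z^\alpha U_\kappa\in L^\infty$ tamely.
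\end{lem}

\begin{proof}
For $R\in SO(n)$, the function $u\circ R$ solves \eqref{dir} with data $f\circ R$ and $g\circ R$. By Proposition \ref{exist}, $R\mapsto(v\circ R)/d^s$ is smooth with values in $C(\overline{B_1})$. So $|Z^\alpha v|\le C_\alpha d^s$ for all $\alpha$.

Suppose that $w=Z^\alpha v\in\mathcal B_{\vartheta}$, and let $\vartheta'<\vartheta$. Let $R_t$ be the flow of $Z_{ij}$. The differences of order $l$ and step $h$ of the curve $t\mapsto w\circ R_t$ are bounded in $\mathcal B_\vartheta$, and are pointwise $O(|h|^ld^s)$. By interpolation they are $O(|h|^{l\theta})$ in $\mathcal B_{\vartheta'}$, where $\theta=(\vartheta-\vartheta')/(1+\vartheta)$. Taking $l\theta>1$ shows that the curve is $C^1$ in $\mathcal B_{\vartheta'}$. Thus $Z_{ij}w\in\mathcal B_{\vartheta'}$. The loss in the exponent is arbitrarily small, so the first claim follows by induction from Proposition \ref{weighted}. The second follows from \eqref{V} and the chain rule.
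\end{proof}

As a result, two spheres can interact only along lines through the origin.

\begin{lem}\label{trans}
For $i=1,2$ let $\chi_i\in C_c^\infty$ be radial and supported in $\{|x|\in J_i\}$, with $J_i$ compact. Then $T(\chi_1U_\kappa,\chi_2U_\kappa)$ is smooth, with locally tame bounds on each derivative, on the set
$$\big\{x:\ 2|x|\ne|p_1\pm p_2|\ \text{ for all $p_1\in J_1$, $p_2\in J_2$}\big\}.$$
\end{lem}

\begin{proof}
Put $w_i=\chi_iU_\kappa$. It suffices to bound the derivatives of $T(w_1,w_2)$ in terms of the norms $\|Z^\alpha w_i\|_\infty$. Radial mollifiers commute with the $Z_{ij}$, so we may assume that the $w_i$ are smooth.

Write $z'=2x-z$. For $x$ in the given set, the conditions $|z|\in J_1$ and $|z'|\in J_2$ force $z$ and $z'$ to be linearly independent. So, locally in $x$,
$$T(w_1,w_2)(x)=\int A(x,z)w_1(z)w_2(z')dz,$$
where $A$ is smooth and compactly supported in the open set where $z,z'$ are independent. For $n=1$ this means $A=0$.

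Let $z^*$ be the component of $z'$ orthogonal to $z$. Given a vector $e$, put $W=2(e\cdot z')z^*/|z^*|^2$ and $W'=2e-W$. Then $W\perp z$ and $W'\perp z'$. Integration by parts gives
$$\partial_eT(w_1,w_2)=\int\big(\partial_eA+\operatorname{div}_z(AW)\big)w_1w_2+A(W\cdot\nabla w_1)w_2+Aw_1(W'\cdot\nabla w_2)\,dz.$$
Now $W\cdot\nabla w_1(z)=|z|^{-2}\sum z_iW_j(Z_{ij}w_1)(z)$, and likewise for $W'$ at $z'$. So $\partial_eT$ is a sum of integrals of the same form, with at most one field $Z_{ij}$ applied to $w_1$ or $w_2$. We iterate.
\end{proof}

\subsection{Fourier expansions}

\begin{defi}
A function $w\in A^\mu$ has an \emph{expansion of order} $\mu$ with coefficients $c$ if
$$\hat w(\tau\omega)=\tau^{-\mu}\Big(\sum_pc(p,\omega)e^{-i\tau p}+o(1)\Big)\qquad\text{as $\tau\to\infty$,}$$
uniformly in $\omega\in S_1$. Here $p$ runs over a finite set of real numbers, and each $c(p,\cdot)$ is continuous.
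\end{defi}

The coefficient $c(p,\omega)$ measures the singularity of $w$ at the point $p\omega$ in the direction $\omega$. If $w$ is real, then $c(-p,\omega)=\overline{c(p,-\omega)}$.

\begin{lem}\label{calc}
Let $w$ and $w'$ have expansions of orders $\mu,\mu'\geq0$, with coefficients $c,c'$.
\begin{enumerate}
\item[(a)] Suppose that $\psi\in C_c^\infty$, or that $\psi\in A^{\nu}$ with $\nu>\mu>n$. Then $\psi w$ has an expansion of order $\mu$ with coefficients $\psi(p\omega)c(p,\omega)$.
\item[(b)] Suppose that $w$ is real and compactly supported, and that $\mu\ge n+1+\sigma$. Then $e^{i\kappa w}-1$ has an expansion of order $\mu$ with coefficients $i\kappa e^{i\kappa w(p\omega)}c(p,\omega)$.
\item[(c)] $T(w,w')$ has an expansion of order $\mu+\mu'$, whose coefficient at $(r,\omega)$ is
$$2^{\mu+\mu'-n}\sum_{p+p'=2r}k\Big(\frac{p-p'}2\,\omega\Big)c(p,\omega)c'(p',\omega).$$
\end{enumerate}
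\end{lem}

\begin{proof}
For bounded $\zeta$ we have $|\tau\omega-\zeta|=\tau-\omega\cdot\zeta+O(1/\tau)$. Hence
\begin{equation}\label{shift}
\tau^\mu\hat w(\tau\omega-\zeta)=\sum_pc(p,\omega)e^{-i(\tau\omega-\zeta)\cdot p\omega}+o(1),
\end{equation}
uniformly in $\omega$ and locally uniformly in $\zeta$.

(a) Write $\widehat{\psi w}(\tau\omega)=(2\pi)^{-n}\int\hat\psi(\zeta)\hat w(\tau\omega-\zeta)d\zeta$. The region $|\zeta|>\tau/2$ contributes $o(\tau^{-\mu})$. This is clear for $\psi\in C_c^\infty$, and otherwise the contribution is at most $C\tau^{-\nu}\|\hat w\|_{L^1}$. For $|\zeta|\le\tau/2$ the integrand is at most $C\tau^{-\mu}|\hat\psi(\zeta)|$, and $\hat\psi\in L^1$. Now use \eqref{shift} and Fourier inversion.

(b) By Lemma \ref{alg}(b), $V=e^{i\kappa w}-1\in A^\mu$. The function $\partial_lw$ has an expansion of order $\mu-1>n$ with coefficients $i\omega_lc$. By \eqref{chain} and (a), $\partial_lV$ has one with coefficients $i\kappa e^{i\kappa w(p\omega)}i\omega_lc$. Finally $\hat V(\tau\omega)=(i\tau)^{-1}\sum_l\omega_l\widehat{\partial_lV}(\tau\omega)$.

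(c) Insert \eqref{shift} in \eqref{That}, and note that the integrand there is at most $C\tau^{-\mu-\mu'}\langle\zeta\rangle^{\mu+\mu'}|\hat k(\zeta)|$.
\end{proof}

The first expansion comes from the boundary. Put $\mu_1=(n+1+\sigma)/2$ and
\begin{equation}\label{c1}
c(\pm1,\omega)=(2\pi)^{(n-1)/2}\,\Gamma(1+s)\,e^{\pm i\pi\mu_1/2}\,a(\pm\omega).
\end{equation}

\begin{lem}\label{bdry}
Let $\chi_1$ be a cut-off for $S_1$ supported in $\{|x|>1/2\}$. Then $\chi_1U_\kappa\in A^{\mu_1}$ tamely. It has an expansion of order $\mu_1$ with coefficients $i\kappa e^{i\kappa u(p\omega)}c(p,\omega)$, $p=\pm1$.
\end{lem}

\begin{proof}
First let $h$ be a continuous, compactly supported function on $\mathbb R$ that vanishes for $t\le0$. Put $h_\tau(t)=\tau^sh(t/\tau)$, and suppose that $|\delta h_\tau(t,\pi)|\le A\langle t\rangle^{s-1-\vartheta}$ for $\tau\ge1$, where $\vartheta>s$. Then
\begin{equation}\label{oned}
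\tau^{1+s}\int h(t)e^{\pm i\tau t}dt=-\frac14\int\delta h_\tau(t,\pi)e^{\pm it}dt
\end{equation}
is at most $CA$ in modulus. If also $h(t)/t^s\to h_0$ as $t\downarrow0$, then $h_\tau\to h_0t_+^s$ locally uniformly. By dominated convergence and the formula for the Fourier transform of $t_+^s$, the quantity \eqref{oned} then tends to $h_0\Gamma(1+s)e^{\pm i\pi(1+s)/2}$.

By \eqref{V} it suffices to treat $V=\chi_1V_\kappa$. Stationary phase on the sphere gives, for $1/2<r<1$,
$$\int_{S_1}V(r\theta)e^{-i\tau r\theta\cdot\omega}d\theta=\sum_\pm\sum_{l=0}^{2}\frac{e^{\mp i\tau r}}{(\tau r)^{(n-1)/2+l}}(P_l^\pm V)(\pm r\omega)+O\big(\tau^{-(n+3)/2}\big).$$
Here $P_0^\pm=(2\pi)^{(n-1)/2}e^{\pm i\pi(n-1)/4}$. Each $P_l^\pm$ is a combination of the $Z^\alpha$ whose coefficients are bounded and depend only on $\omega$. The remainder is controlled by finitely many of the norms $\|Z^\alpha V\|_\infty$. For $n=1$ the formula is exact with $l=0$ alone.

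We multiply by $r^{n-1}$ and integrate in $t=1-r$. By Lemma \ref{rot} and \eqref{second}, each term is an integral of the type \eqref{oned}, with $A$ tame and uniform in $\omega$. So the terms of index $l$ are $O(\tau^{-\mu_1-l})$ with tame constants. The remainder is of lower order, since $(n+3)/2>\mu_1$. Finally, $V((1-t)\theta)/t^s\to i\kappa e^{i\kappa u(\theta)}a(\theta)$ uniformly in $\theta\in S_1$. So the terms with $l=0$ give the stated expansion.
\end{proof}

\subsection{Further regularity}
Put $b=\mu_1+\sigma=(n+1+3\sigma)/2$, and define an even function on $[-1,1]$ by
$$\mu(\pm1)=\mu_1,\qquad\mu(p)=n+1+2\sigma+b\,j(p)\quad\text{for $|p|<1$.}$$
The following elementary fact is what rules out cancellation.

\begin{lem}\label{arith}
Let $0\le r<1$, and let $p,p'\in[-1,1]$ be dyadic rationals with $p+p'=2r$. If $\{p,p'\}=\{1,2r-1\}$, then $\mu(p)+\mu(p')=\mu(r)-\sigma$. Otherwise $\mu(p)+\mu(p')>\mu(r)$.
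\end{lem}

\begin{proof}
Let $q=(\mu+\sigma)/b$, so that $q(\pm1)=1$ and $q=j+2$ on $(-1,1)$. Then
$$\mu(p)+\mu(p')-(\mu(r)-\sigma)=b\,\big(q(p)+q(p')-q(r)\big).$$
We have $q(r)=1+q(2r-1)$. This is clear for $r=0$, and for $r>0$ it holds because $j(2r-1)=j(r)-1$. In every other case $p$ and $p'$ both lie in $(-1,1)$. Then $j(r)\le\max\{j(p),j(p')\}+1$ gives $q(p)+q(p')\ge q(r)+1$, and $b>\sigma$.
\end{proof}

\begin{prop}\label{upper}
For every $M<\infty$ and every $r\in[0,1)$, we have $u\in A^{\min\{M,\mu(r)\}}$ near $S_r$.
\end{prop}

\begin{proof}
\emph{Step 1: $u\in H^{\ell_0}_{\rm loc}(B_1)$, and $T(U_\kappa,U_\kappa)\in H^{\ell_0}$ tamely.}
Suppose that $u\in H^\nu_{\rm loc}(B_1)$ with $1\le\nu\le\ell_0$. This holds for $\nu=1$. Then $(1-\chi_1)U_\kappa\in H^\nu$ tamely, while $\chi_1U_\kappa\in A^{\mu_1}$ tamely. Both are bounded in $A^0$, and $A^{2\mu_1}\subset H^{\ell_0}$. So \eqref{Tbd} shows that $T(U_\kappa,U_\kappa)\in H^\nu\cap L^\infty$ tamely. Lemma \ref{step} in scale (ii) gives $u\in H^{\nu+\sigma}_{\rm loc}(B_1)$, and we iterate.

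\emph{Step 2.} By Step 1 the proposition holds for $M\le\ell_0$, and we may use scale (iii). Assume that it holds for some $M$, and fix $r\in[0,1)$. The set
$$D_M=\{1\}\cup\{p\in[0,1):\mu(p)<M\}$$
is finite. For $p\in D_M$ take a thin cut-off $\chi_p$ for $S_p$, and put $\chi_\infty=1-\sum\chi_p$. The hypothesis, Lemmas \ref{alg}(b) and \ref{bdry}, and a partition of unity give
$$\chi_pU_\kappa\in A^{\mu(p)},\qquad\chi_\infty U_\kappa\in A^M\qquad\text{tamely.}$$
We expand $T(U_\kappa,U_\kappa)$ accordingly. By \eqref{Tbd}, the terms that contain $\chi_\infty$ lie in $A^M$. Consider $T(\chi_pU_\kappa,\chi_{p'}U_\kappa)$ with $p,p'\in D_M$. If $2r\ne|p\pm p'|$, it is smooth near $S_r$ by Lemma \ref{trans}, since the cut-offs are thin. Otherwise we use that it lies in $A^{\mu(p)+\mu(p')}$, and apply Lemma \ref{arith} with suitable signs. Writing $r'=|2r-1|$, we obtain
\begin{equation}\label{main}
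T(U_\kappa,U_\kappa)-T_\kappa\in A^{\min\{M,\mu(r)\}}\quad\text{tamely near $S_r$,}
\end{equation}
where
$$T_\kappa=\begin{cases}T(\chi_1U_\kappa,\chi_1U_\kappa)&\text{if $r=0$,}\\ 2\,T(\chi_1U_\kappa,\chi_{r'}U_\kappa)&\text{if $r>0$ and $r'\in D_M$,}\\ 0&\text{otherwise.}\end{cases}$$
In the first two cases $T_\kappa\in A^{\mu(r)-\sigma}$ tamely. So Lemma \ref{step} applies in scale (iii) with $\nu=\min\{M,\mu(r)-\sigma\}$. It proves the proposition for $M+\sigma$.
\end{proof}

\subsection{The singularities}\label{last}

\begin{prop}\label{lead}
Let $r\in[0,1)$ be a dyadic rational, and let $\chi$ be a thin cut-off for $S_r$. Then $\chi u$ has an expansion of order $\mu(r)$ with coefficients $c(p,\omega)$, $p\in\{r,-r\}$. They are determined by \eqref{c1}, by $c(-r,\omega)=\overline{c(r,-\omega)}$, and by
\begin{equation}\label{rec}
c(r,\omega)=\frac{2^{\mu(r)-\sigma+1-n}}{c_0(1-r)^{n+\sigma}}\;F''\big(\delta u(r\omega,(1-r)\omega)\big)\;c(1,\omega)\;c(2r-1,\omega).
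\end{equation}
\end{prop}

\begin{proof}
We use induction on $j(r)$. Take $M=\mu(r)$ in \eqref{main}, so that $r'\in D_M$, and take $\rho<1-r$ small. By Proposition \ref{upper}, $u\in A^{\mu(r)}$ near $S_r$. So \eqref{red} and \eqref{main} give, for a thin cut-off $\tilde\chi$ for $S_r$,
\begin{equation}\label{final}
\tilde\chi Lu+\int\phi(\kappa)\,\tilde\chi e^{-2i\kappa u}\,T_\kappa\,d\kappa\in A^{\mu(r)}.
\end{equation}

The functions $\chi_1U_\kappa$ and $\chi_{r'}U_\kappa$ have expansions of orders $\mu_1$ and $\mu(r')$. Their coefficients are $i\kappa e^{i\kappa u(p\omega)}c(p,\omega)$, with $p=\pm1$ and $p=\pm r'$ respectively. At the boundary this is Lemma \ref{bdry}. For $r'<1$ it follows from the induction hypothesis and Lemma \ref{calc}(a),(b).

By Lemmas \ref{calc}(c) and \ref{arith}, $T_\kappa$ has an expansion of order $\mu(r)-\sigma>n$. Only the pair $\{1,2r-1\}$ contributes to its coefficient at $r$, and it is counted twice, also when $r=0$. We multiply by $\tilde\chi e^{-2i\kappa u}\in A^{\mu(r)}$ and use Lemma \ref{calc}(a). Since $\tilde\chi$ is thin, only the coefficients at $\pm r$ remain. The one at $r$ is
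$$2^{\mu(r)-\sigma+1-n}K((1-r)\omega)\,(i\kappa)^2e^{i\kappa\,\delta u(r\omega,(1-r)\omega)}\,c(1,\omega)\,c(2r-1,\omega).$$
The norms in $A^{\mu(r)-\sigma}$ are tame. So we may integrate the expansion against $\phi(\kappa)$ by dominated convergence, and use $\int\phi(\kappa)(i\kappa)^2e^{i\kappa t}d\kappa=F''(t)$.

By \eqref{final}, $-\tilde\chi Lu$ has the resulting expansion. The operator $-P$ of Lemma \ref{alg}(c) raises its order by $\sigma$ and divides its coefficients by $c_0$. For $\chi$ thin enough, $\chi u-\chi P(\tilde\chi Lu)\in C_c^\infty$. Lemma \ref{calc}(a) now gives \eqref{rec}.
\end{proof}

For $r=0$, formulas \eqref{c1} and \eqref{rec} read
\begin{equation}\label{c0}
c(0,\omega)=C\,F''(\delta u(0,\omega))\,a(\omega)\,a(-\omega),\qquad C>0 .
\end{equation}

\begin{lem}\label{origin}
If $\int_{S_1}c(0,\omega)d\omega\ne0$, then $u$ is not $\Cz^\alpha$ near $0$ for any $\alpha>1+2\sigma$.
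\end{lem}

\begin{proof}
Let $\psi\ge0$ be smooth, radial, nonzero and supported in an annulus. For every thin cut-off $\chi$ for $\{0\}$, the expansion gives
$$\int\psi(\xi/R)\,\widehat{\chi u}(\xi)\,d\xi=R^{-1-2\sigma}\Big(C\int_{S_1}c(0,\omega)d\omega+o(1)\Big),\qquad C>0 .$$
If $\chi u\in\Cz^\alpha$, the left-hand side is $O(R^{-\alpha})$.
\end{proof}

It remains to show that the boundary singularity is present.

\begin{lem}\label{hopf}
For any $F$ as in \eqref{op}, and for $f$, $g$, $u$ as in Theorem \ref{B}, we have $a>0$ on $S_1$.
\end{lem}

\begin{proof}
By comparison, $u\ge0$. If $u(x)=0$ with $x\in B_1$, then $Iu(x)>0$ because $u\not\equiv0$. This contradicts $f\le0$. So $u>0$ in $B_1$.

Let $\zeta\in C_c^\infty(B_{1/2})$ be nonnegative and nonzero, and put $\psi=\G(d^{\eps-s}-A\zeta)\in X_0$. This function is classical in $B_1$. By Proposition \ref{lin}(b) and Lemma \ref{maps}, $\psi\ge d^s$ in $B_1$ for large $A$. For small $t>0$, Lemma \ref{maps} gives
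$$I(t\psi)\ge(t-Ct^2)d^{\eps-s}\ge0\ge f\qquad\text{in $B_1\setminus\overline{B_{1/2}}$,}$$
and $t\psi\le u$ outside this annulus. By comparison, $u\ge td^s$ in $B_1$. Since $g=O(d)$, we get $a\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $x=r\omega_0$ with $r=|x|$ and $\omega_0\in S_1$. The right-hand side of \eqref{exp} is $\mu(r)-n/2$. So Proposition \ref{upper} shows that \eqref{exp} is sufficient.

Now let $r$ be a dyadic rational. By Lemma \ref{hopf}, $c(\pm1,\cdot)$ never vanishes. Since $F''$ never vanishes, \eqref{rec} shows by induction that $c(\pm r,\cdot)$ never vanishes. Let $\psi\in C^\infty_c$ have small support around $x$, with $\psi(x)=1$. By Lemma \ref{calc}(a),
$$|\widehat{\psi u}(\tau\omega)|\ge c\,\tau^{-\mu(r)}$$
for $\omega$ near $\omega_0$ and large $\tau$. Hence $\psi u\notin H^{\mu(r)-n/2}$, and \eqref{exp} is necessary. The spheres of dyadic radius are dense in $B_1$, so $u$ is smooth on no open set. The last claim follows from \eqref{c0} and Lemma \ref{origin}.
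\end{proof}

\section{Applications}

\subsection{Only linear operators have smooth solutions}

\begin{proof}[Proof of Theorem \ref{C}(a)]
The map $t\mapsto u_t(0)$ is continuous by Proposition \ref{exist}, and it vanishes at $t=0$. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)>0$ and $|M^\pm\zeta|\le1$. Comparison gives $u_t\ge|t|\zeta$ for $t<0$, and $u_t\le-t\zeta$ for $t>0$. So $u_t(0)$ takes every real value. Since $F$ is not linear, there is $t\ne0$ with $F''(-2u_t(0))\ne0$.

If $t<0$, then $a>0$ by Lemma \ref{hopf}. If $t>0$, the same lemma for $-u_t$ and $-F(-\,\cdot)$ gives $a<0$. Also $\delta u_t(0,\omega)=-2u_t(0)$ for $\omega\in S_1$. So \eqref{c0} has a strict sign, and Lemma \ref{origin} applies.
\end{proof}

\subsection{Convex domains}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Since $Q$ is real analytic, the bounds in the proof of Lemma \ref{maps} show that $N$ extends holomorphically to a neighborhood of $X$ in its complexification. We apply the analytic implicit function theorem as in Proposition \ref{exist}. It shows that $t\mapsto u_t\in X_0$ extends holomorphically to a connected neighborhood $\mathcal O\subset\mathbb C$ of $\mathbb R$. Near $t=0$ we have $u_t=tw_1+t^2w_2+\cdots$, where
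$$w_1=\G1,\qquad Lw_2=-\frac{F''(0)}2\int(\delta w_1)^2K\,dy\quad\text{in $\Omega$.}$$
We first show that $w_2\notin C^\infty(\Omega)$.

By Sard's theorem there is $\omega$ such that $\pm\omega$ are regular values of the Gauss map of $\partial\Omega$. By convexity, for unit vectors $\theta$ near $\omega$ there is exactly one point $z_\pm(\theta)\in\partial\Omega$ with outer normal $\pm\theta$, and the Gauss curvature there is nonzero. For $n=1$ these points are the endpoints. Put $z_\pm=z_\pm(\omega)$ and $x_0=(z_++z_-)/2$. Then $x_0\in\Omega$. Otherwise the segment $[z_-,z_+]$ would lie in the tangent plane at $z_+$, whereas $\omega\cdot z_-<\omega\cdot z_+$.

The function $w_1$ is smooth in $\Omega$. We split the kernel as in Lemma \ref{step}, with $\rho$ small, and expand the square. This shows that
\begin{equation}\label{w2}
Lw_2+F''(0)\,T(w_1,w_1)\quad\text{is smooth near $x_0$.}
\end{equation}
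By Grubb's theorem \cite{G}, $w_1/d^s$ is $C^\infty$ up to the boundary in a collar of $\partial\Omega$. It is strictly negative there by Proposition \ref{lin}(b). We argue as in Lemma \ref{bdry}, with the hypersurfaces $\{d=t\}$ in place of the spheres, and obtain
$$\hat w_1(\tau\theta)=\tau^{-\mu_1}\Big(\sum_\pm c_\pm(\theta)e^{-i\tau\theta\cdot z_\pm(\theta)}+o(1)\Big)$$
uniformly for $\theta$ near $\omega$. The coefficients $c_\pm$ are continuous and nonzero. The gradient of $\xi\mapsto\xi\cdot z_\pm(\xi/|\xi|)$ at $\omega$ is $z_\pm$. So \eqref{shift} holds in the direction $\omega$, with the points $z_\pm$ in place of $p\omega$. Outside a cone around $\omega$ we use only that $\hat w_1$ is bounded. This suffices in the proofs of Lemma \ref{calc}(a),(c) when the multiplier is in $C_c^\infty$. For any $\chi\in C_c^\infty(\Omega)$ with $\chi(x_0)=1$, those proofs give
$$\lim_{\tau\to\infty}\tau^{2\mu_1}\big|\widehat{\chi T(w_1,w_1)}(\tau\omega)\big|=2^{2\mu_1+1-n}K\Big(\frac{z_+-z_-}2\Big)|c_+(\omega)c_-(\omega)|>0 .$$
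By \eqref{w2}, $w_2$ is not smooth near $x_0$. So there are $\chi\in C_c^\infty(\Omega)$, a constant $C$ and frequencies $\xi_l$ with $|\xi_l|\to\infty$ such that
\begin{equation}\label{slow}
|\widehat{\chi w_2}(\xi_l)|\ge|\xi_l|^{-C}.
\end{equation}

The functions $h_l(t)=\widehat{\chi u_t}(\xi_l)$ are holomorphic and locally uniformly bounded in $\mathcal O$. Suppose that $u_t\in C^\infty(\Omega)$ for a set of real $t$ of positive measure. On that set $\log|h_l|/\log|\xi_l|\to-\infty$. By Egorov's theorem the convergence is uniform on a compact set $J\subset\mathbb R$ of positive measure, which has positive capacity. By the two-constants theorem \cite[Chapter 4]{Ra}, there are $t_0,\alpha>0$ with
$$\sup_{|t|\le t_0}|h_l|\le C\big(\sup_J|h_l|\big)^\alpha\qquad\text{for all $l$.}$$
By Cauchy's estimate, $\widehat{\chi w_2}(\xi_l)=h_l''(0)/2$ then decays faster than any power of $|\xi_l|$. This contradicts \eqref{slow}.
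\end{proof}

\end{document}
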